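\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ddelta}{\boldsymbol{\delta}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Tautness and the window of a $\cB$-free set: a short proof}
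\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kasjan, Keller and Lema\'nczyk proved that a primitive set $\cB\subseteq\N$ is
taut exactly when its window is Haar regular. We give a short proof that uses
neither Behrend's inequality, nor the theory of Behrend sets, nor Dirichlet's
theorem. It rests on one observation: if a set of profinite integers is closed
under taking divisors, then no residue class contains more of it than the class
of $1$. The same setting also gives brief proofs of their three other theorems,
on Toeplitz systems, proximality and the maximal equicontinuous factor.
\end{abstract}

\section{Introduction and main results}

A non-empty set $\cB\subseteq\N=\{1,2,\dots\}$ splits the integers into the
\emph{multiples} and the \emph{$\cB$-free numbers},
\[
\cM_\cB:=\bigcup_{b\in\cB}b\Z
\qquad\text{and}\qquad
\cF_\cB:=\Z\setminus\cM_\cB .
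\]
The classical theory of these sets is presented in \cite{Hall}. Their dynamical
theory \cite{BKKL} concerns the sequence $\eta:=\ind_{\cF_\cB}$ and its orbit
closure $X_\eta\subseteq\{0,1\}^\Z$ under the left shift $\sigma$. Kasjan,
Keller and Lema\'nczyk \cite{KKL} showed that basic properties of $\cB$ and
$X_\eta$ can be read off from one compact set, the window. Our main purpose is a
simpler proof of their Theorem~A. We then treat their Theorems~B--D with the
same tools.

We keep the notation of \cite{KKL}.
\begin{itemize}
\item $\cB$ is \emph{primitive} if none of its elements divides another one.
\item $d$ and $\ddelta$ stand for natural and logarithmic density. The set $\cB$
is \emph{taut} if $\ddelta(\cF_{\cB\setminus\{b\}})>\ddelta(\cF_\cB)$ for all
$b\in\cB$. These densities exist by the Davenport--Erd\H os theorem \cite{DE},
which states that, for every $\cA\subseteq\N$,
\begin{equation}\label{eq:DE}
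\ddelta(\cF_\cA)=\lim_{n\to\infty}d(\cF_{\cA\cap\{1,\dots,n\}}).
\end{equation}
\item $\Delta(n):=(n\bmod b)_{b\in\cB}$, and $H$ is the closure of $\Delta(\Z)$
in $\prod_{b\in\cB}\Z/b\Z$. Its Haar probability measure is $m_H$.
\item The letters $S,S'$ are reserved for finite subsets of $\cB$. The cylinders
$U_S(h):=\{h'\in H:h'_b=h_b\text{ for }b\in S\}$ form a base of the topology of
$H$.
\item The \emph{window} is $W:=\{h\in H:h_b\ne0\text{ for all }b\in\cB\}$.
\item $\varphi(h):=(\ind_W(h+\Delta(n)))_{n\in\Z}$, so that
$\sigma^n\eta=\varphi(\Delta(n))$. The zero sequence is written $\zero$.
\end{itemize}

\subsection{Tautness and the measure of the window}

\begin{theorem}[{\cite[Theorem A]{KKL}}]\label{thm:A}
For a primitive set $\cB$, the conditions
\begin{compactenum}[(i)]
\item $\cB$ is taut,
\item $W$ is Haar regular, that is, $\supp(m_H|_W)=W$,
\end{compactenum}
are equivalent, and they imply
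\begin{compactenum}[(i)]
\setcounter{enumi}{2}
\item $\Delta(\Z)\cap W$ is dense in $W$.
\end{compactenum}
\end{theorem}

The complete proof is Section~\ref{sec:A}. It consists of one lemma and four
short implications, followed by a density computation for (iii). The only quoted
result is \eqref{eq:DE}, on which the definition of tautness already depends.

The original proof goes through \emph{Behrend sets}, the sets
$\cA\subseteq\N\setminus\{1\}$ with $\ddelta(\cF_\cA)=0$. It quotes two
consequences of Behrend's inequality \cite{Behrend}: a finite union of
non-Behrend sets is not Behrend, and a primitive set is taut exactly when it
contains no dilate of a Behrend set \cite[Corollaries 0.14 and 0.19]{Hall}. It
also needs a result on sets of multiples in arithmetic progressions
\cite[Lemma 1.17]{Hall}, Dirichlet's theorem on primes, and five preparatory
lemmas. The related description of tautness by arithmetic progressions in
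\cite[Theorem 2.26]{BKLR} is also obtained from the theory of Behrend sets.

We replace all of this by Lemma~\ref{lem:key}, which is proved by a single
translation. For windows, that lemma combines the content of
\cite[Corollary 0.14 and Lemma 1.17]{Hall}. Its closest relative is Keller's
dichotomy \cite[Theorem 1]{Keller}: if a primitive set is not Behrend, then its
elements without prime factors $\le N$ have a set of multiples whose logarithmic
density tends to $0$ as $N\to\infty$. Keller derives this from a zero-one law
(for which he also records an arithmetic proof by Kasjan) together with
\cite[Corollary 0.14]{Hall}. His application to tautness then uses
\cite[Corollary 0.19]{Hall}. The idea of sorting the elements of $\cB$ by their
greatest common divisor with a fixed number is present in \cite{KKL}. Our
contribution is the direct proof of the lemma and the direct passage from it to
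Theorem~\ref{thm:A}.

\subsection{Toeplitz systems and proximal systems}

The system $X_\eta$ has exactly one minimal subset \cite[Theorem A]{BKKL}, which
we call $M$. Put
\[
\cA_S:=\{\gcd(b,\lcm S):b\in\cB\},\qquad \cE:=\bigcup_S\cF_{\cA_S},
\]
and let $\cA_\infty$ be the set of $n\in\N$ such that every $S$ is contained in
some $S'$ with $n\in\cA_{S'}\setminus S'$. In the next two theorems we assume
$1\notin\cB$. This is automatic for the infinite primitive sets of \cite{KKL}.

\begin{theorem}[{\cite[Theorem B]{KKL}, \cite[Theorem B]{DKK}}]\label{thm:B}
If $\cB$ is primitive and $1\notin\cB$, then the nine conditions below are
equivalent, and they imply that $\cB$ is taut.
\begin{compactenum}[(B1)]
\item $W=\overline{\inn W}$.
\item $\cF_\cB=\cE$.
\item $\cA_\infty=\emptyset$.
\item $\cB$ has no subset $d\cA$ with $d\in\N$ and
$\cA\subseteq\N\setminus\{1\}$ infinite and pairwise coprime.
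\item $\eta$ is a Toeplitz sequence (each of its entries recurs along an
arithmetic progression through its position), and $\eta\ne\zero$.
\item $\varphi$ is continuous at $0$, and $\eta\ne\zero$.
\item $\eta\in M\setminus\{\zero\}$.
\item $X_\eta$ is minimal and is not a single point.
\item $X_\eta$ is minimal and is an almost one-to-one extension of the rotation
by $\Delta(1)$ on $H$.
\end{compactenum}
\end{theorem}

In \cite{KKL}, the way back from (B7)--(B9) to (B1)--(B6) requires property
(iii) as a hypothesis. Dymek, Kasjan and Ku\l aga-Przymus \cite{DKK} showed that
it can be dropped, and our proof does not use it either.

\begin{theorem}[{\cite[Theorem C]{KKL}}]\label{thm:C}
If $1\notin\cB$, then the seven conditions below are equivalent.
\begin{compactenum}[(C1)]
\item $W$ has no interior point.
\item $\cE=\emptyset$.
\item $1\in\cA_S$ for every $S$.
\item Some infinite subset of $\cB$ is pairwise coprime.
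\item Every finite $\cC\subseteq\N$ with $\cB\subseteq\cM_\cC$ contains $1$.
\item $M=\{\zero\}$.
\item $X_\eta$ is proximal.
\end{compactenum}
\end{theorem}

Both theorems are proved in Section~\ref{sec:BC}. The equivalence of (C4)--(C7)
goes back to \cite{BKKL}. For it, and for the constructions of coprime sets, we
use the standard arguments.

\subsection{Equicontinuous factors}

Let finite sets $S_1\subseteq S_2\subseteq\dots$ exhaust $\cB$. Write
$s_k:=\lcm S_k$, let $c_k$ be the least period of $\cM_{\cA_{S_k}}$, and set
$d_k:=\lim_{l\to\infty}\gcd(s_k,c_l)$. Let
$K:=\{h\in H:\inn W+h=\inn W\}$ be the period group of $\inn W$.

\begin{theorem}[{\cite[Theorem D]{KKL}}]\label{thm:D}
The maximal equicontinuous factor of $X_\eta$ is the rotation by $(1,1,\dots)$
on $H/K\cong\varprojlim\Z/d_k\Z$. One has $K=\{0\}$ if and only if $d_k=s_k$ for
all $k$, if and only if each $b\in\cB$ divides some $c_k$. In that case the
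factor is the rotation by $\Delta(1)$ on $H\cong\varprojlim\Z/s_k\Z$.
\end{theorem}

The proof is in Section~\ref{sec:D}. The role of $H/K$ was found by Keller and
Richard \cite[Theorem A2]{KR2}. We prove this part too, using their method of
closing the graph of the coding map \cite{KR1}.

\section{Taut sets and Haar regular windows}\label{sec:A}

\subsection{Divisibility and measure in $\Zh$}

Let $\Zh=\prod_p\Z_p$ be the ring of profinite integers, with Haar probability
measure $m$. We write $x\mid y$ for $y\in x\Zh$; on the dense subring $\Z$ this
is ordinary divisibility. Three elementary facts will be used. Here
$b,c,N\in\N$ and $x,y\in\Zh$.
\begin{compactenum}[(F1)]
\item $m(cuA)=m(A)/c$ for every unit $u$ and Borel set $A$, since multiplication
by $cu$ is an isomorphism onto a subgroup of index $c$.
\item $b\mid cy$ if and only if $b\mid\gcd(b,c)\,y$, by B\'ezout's identity.
\item $x\equiv cu\pmod N$ for some unit $u$, where
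$c=\gcd(x,N):=\prod_pp^{\min(v_p(x),v_p(N))}$. Indeed, take $u_p=x_p/c$ if
$v_p(x)\le v_p(N)$, and $u_p=1$ otherwise.
\end{compactenum}

The map $\pi(x):=(x\bmod b)_{b\in\cB}$ is a continuous homomorphism of $\Zh$
onto $H$. Hence it carries $m$ to $m_H$. Also,
$\pi^{-1}U_S(\pi x)=x+(\lcm S)\Zh$. For $\cA\subseteq\N$ put
\[
V_\cA:=\{x\in\Zh: a\nmid x\text{ for all }a\in\cA\},
\qquad V:=V_\cB=\pi^{-1}W .
\]
For finite $\cA$, periodicity gives $d(\cF_\cA)=m(V_\cA)$. So \eqref{eq:DE} says
that
\begin{equation}\label{eq:density}
\ddelta(\cF_\cA)=m(V_\cA)\qquad\text{for all }\cA\subseteq\N .
\end{equation}

Call $A\subseteq\Zh$ \emph{divisor-closed} if $x\mid y$ and $y\in A$ imply
$x\in A$. For example, every set $\{y:cy\in V_\cA\}$ is compact and
divisor-closed.

\begin{lemma}\label{lem:key}
If $A_1,\dots,A_k\subseteq\Zh$ are compact, divisor-closed and of positive
measure, then $A_1\cap\dots\cap A_k\cap(1+N\Zh)$ has positive measure for every
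$N\in\N$.
\end{lemma}

\begin{proof}
Let $A$ be one of the sets, $q\in\N$ and $r\in\Z$. Define $t\in\Zh$ by $t_p=1-r$
for $p\mid q$ and $t_p=0$ for $p\nmid q$. If $x\in r+q\Zh$, then
$x+t\in1+q\Zh$. The coordinates of $x+t$ are units at the primes dividing $q$,
and equal those of $x$ at all other primes. Thus $x+t$ divides $x$. Translation
by $t$ therefore maps $A\cap(r+q\Zh)$ into $A\cap(1+q\Zh)$, so no class modulo
$q$ contains more of $A$ than the class of $1$. As $A$ meets exactly
$q\,m(A+q\Zh)$ classes,
\[
\frac{m(A\cap(1+q\Zh))}{m(1+q\Zh)}\ \ge\ \frac{m(A)}{m(A+q\Zh)} .
\]
Take $q=n!$. Since $A$ is compact, the sets $A+n!\Zh$ decrease to $A$, and the
right side tends to $1$. For large $n\ge N$, each $A_i$ thus misses less than a
fraction $1/k$ of the class $1+n!\Zh\subseteq1+N\Zh$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Put $Q_d:=\{y\in\Zh:dy\in V\}$. We show that (i) and (ii) are each equivalent to
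\begin{equation}\tag{$*$}
m(Q_d)>0\quad\text{whenever $d\in\N$ is a proper divisor of some }b\in\cB .
\end{equation}
Put also $T_b:=\{y\in\Zh:by\in V_{\cB\setminus\{b\}}\}$. Then
$V_{\cB\setminus\{b\}}\setminus V=bT_b$. By \eqref{eq:density} and (F1), $\cB$
is taut if and only if $m(T_b)>0$ for all $b\in\cB$.

\medskip\noindent
\emph{(i) $\Rightarrow(*)$.} Let $d$ be a proper divisor of $b\in\cB$. By
Lemma~\ref{lem:key}, $T_b\cap(1+b\Zh)$ has positive measure. Let $y$ lie in this
set. Then $b\nmid dy$, because $dy\equiv d\pmod b$. No other element of $\cB$
divides $dy$, because $dy\mid by$. Hence $y\in Q_d$.

\medskip\noindent
\emph{$(*)\Rightarrow$ (i).} Let $b\in\cB$. By Lemma~\ref{lem:key}, the
intersection of the sets $Q_d$ over the proper divisors $d$ of $b$ has positive
measure. Let $y$ lie in it, and let $b'\in\cB\setminus\{b\}$. By primitivity,
$\gcd(b',b)$ is a proper divisor of $b$. So $b'\nmid\gcd(b',b)\,y$, and
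$b'\nmid by$ by (F2). Hence $y\in T_b$.

\medskip\noindent
\emph{(ii) $\Rightarrow(*)$.} Let $d$ be a proper divisor of $b\in\cB$.
Primitivity gives $\Delta(d)\in W$, so $W\cap U_{\{b\}}(\Delta(d))$ has positive
measure. Its preimage $V\cap(d+b\Zh)$ is contained in $dQ_d$.

\medskip\noindent
\emph{$(*)\Rightarrow$ (ii).} Given $x\in V$ and $N=\lcm S$, we must show that
$m(V\cap(x+N\Zh))>0$. Write $x\equiv cu\pmod N$ as in (F3). The numbers
$\gcd(b,c)$, $b\in\cB$, take finitely many values. Each is a proper divisor of
the corresponding $b$, because $c\mid x$ and $b\nmid x$. By Lemma~\ref{lem:key},
\[
A:=(1+N\Zh)\cap\bigcap_{b\in\cB}Q_{\gcd(b,c)}
\]
has positive measure. By (F2) we have $cA\subseteq V$. Therefore
$cuA\subseteq V\cap(x+N\Zh)$, and $m(cuA)>0$ by (F1).

\medskip\noindent
\emph{(ii) $\Rightarrow$ (iii).} Fix $r\in\Z$ and $N\in\N$, and let $S$ increase
to $\cB$. The periodic set $\cF_S\cap(r+N\Z)$ has density
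$m(V_S\cap(r+N\Zh))$. It differs from $\cF_\cB\cap(r+N\Z)$ only inside
$\cF_S\setminus\cF_\cB$, whose logarithmic density $m(V_S)-m(V)$ tends to $0$.
Hence
\begin{equation}\label{eq:progression}
\ddelta(\cF_\cB\cap(r+N\Z))=m(V\cap(r+N\Zh)).
\end{equation}
So every cylinder that meets $W$ in positive measure contains a point of
$\Delta(\Z)\cap W$. By (ii), this applies to every cylinder that meets $W$.
\qed

\begin{example}
Let $\cB=\{2p:p\text{ an odd prime}\}$. Then $Q_2$ consists of the $y$ divisible
by no odd prime, and is a null set. Thus $(*)$ fails, although $m(V)\ge1/2$.
\end{example}

\begin{remark}
Formula \eqref{eq:progression} is the logarithmic form of
\cite[Proposition 1.1]{KKL}. We do not assert it for natural density, which need
not exist even when $\cB$ is taut; compare \cite[Section 1.2]{Keller}.
\end{remark}

\section{The interior of the window: minimality and proximality}\label{sec:BC}

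\subsection{Divisibility and topology in $\Zh$}

Let $O:=\pi^{-1}(\inn W)$. The class $x+N\Zh$ meets $b\Zh$ exactly when
$\gcd(b,N)\mid x$. Consequently,
\begin{equation}\label{eq:class}
x+N\Zh\subseteq V\iff\gcd(b,N)\nmid x\text{ for all }b\in\cB .
\end{equation}
Note also that $V_{\cA_S}\subseteq V_{\cA_{S'}}$ when $S\subseteq S'$.

\begin{lemma}\label{lem:interior}
\begin{compactenum}[a)]
\item $O=\bigcup_SV_{\cA_S}=\inn V$. In particular, $O$ is divisor-closed and
$O\cap\Z=\cE$.
\item An integer $n$ lies in $\cE$ if and only if $n+N\Z\subseteq\cF_\cB$ for
some $N\in\N$.
\item If $x\in\Zh$ and $\gcd(x,N)\in\cE$, then $x+N\Zh$ meets $\cE$.
\end{compactenum}
\end{lemma}

\begin{proof}
a) The first equality is \eqref{eq:class} with $N=\lcm S$, and
$O\subseteq\inn V$ is clear. Suppose $x+N\Zh\subseteq V$. Choose $S$ containing,
for each value of $\gcd(b,N)$, one $b\in\cB$ that gives this value. Then
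$\gcd(b,N)\mid\gcd(b,\lcm S)$ for all $b\in\cB$, so $x\in V_{\cA_S}$ by
\eqref{eq:class}.

b) This follows from a), since $V$ is closed and $n+N\Z$ is dense in $n+N\Zh$.

c) In the notation of (F3), $cu$ divides $c\in O$. So the open set
$O\cap(x+N\Zh)$ contains $cu$, and therefore contains an integer.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

We have $\eta(0)=0$ and $\eta(1)=1$. Thus $\eta\neq\zero$ and $X_\eta$ is not a
single point, so (B7) and (B8) both say that $X_\eta$ is minimal. In particular,
(B9) implies them. Condition (B1) makes $W$ Haar regular, and hence $\cB$ taut
by Theorem~\ref{thm:A}. The remaining implications follow.

\medskip\noindent
\emph{(B1) $\Leftrightarrow$ (B2).} Assume (B1) and let $n\in\cF_\cB$. As
$n\ne0$, the compact subgroup $\pi(n\Zh)$ has finite index and is open. It
contains $\Delta(n)\in W$, so it meets $\inn W$. Hence a multiple of $n$ lies in
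$O$, and $n\in O\cap\Z=\cE$. Conversely, assume (B2). If $x\in V$, then
$\gcd(x,\lcm S)\in\cF_\cB=\cE$. By Lemma~\ref{lem:interior}c, every cylinder
$U_S(\pi x)$ meets $\inn W$.

\medskip\noindent
\emph{(B2) $\Leftrightarrow$ (B3).} If $n\in\cF_\cB\setminus\cE$, then every
$\cA_S$ contains a divisor of $n$. Along a sequence of sets $S$ increasing to
$\cB$, some divisor occurs infinitely often. It is not in $\cB$, so it is in
$\cA_\infty$. Conversely, any $d\in\cA_\infty$ lies outside $\cB$ and divides an
element of $\cB$, so $d\in\cF_\cB$ by primitivity. Every $S$ is contained in an
$S'$ with $d\notin\cF_{\cA_{S'}}$, so $d\notin\cE$.

\medskip\noindent
\emph{(B3) $\Leftrightarrow$ (B4).} Given $d\in\cA_\infty$, choose inductively
$b_j\in\cB$ with $\gcd(b_j,\lcm S)=d$ for some
$S\supseteq\{b_1,\dots,b_{j-1}\}$. The numbers $b_j/d$ exceed $1$ and are
pairwise coprime. Conversely, let $d\cA\subseteq\cB$ violate (B4). Then
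$d\notin\cB$ by primitivity. For any $S$ that meets $d\cA$, pick $a\in\cA$
coprime to $\lcm S$. Then $d=\gcd(da,\lcm S)\in\cA_S$. Hence $d\in\cA_\infty$.

\medskip\noindent
\emph{(B2) $\Leftrightarrow$ (B5) $\Leftrightarrow$ (B6).} Zeros of $\eta$
always recur periodically, and $\ind_W$ is continuous outside $W$. Let
$n\in\cF_\cB$. By Lemma~\ref{lem:interior}, the entry $\eta(n)$ recurs
periodically if and only if $n\in\cE$, if and only if $\ind_W$ is continuous at
$\Delta(n)$.

\medskip\noindent
\emph{(B5) $\Rightarrow$ (B8).} Each block of a Toeplitz sequence recurs
periodically, hence with bounded gaps.

\medskip\noindent
\emph{(B8) $\Rightarrow$ (B2).} Suppose that (B2) fails. The set
$\cF_\cB\setminus\cE$ is symmetric and omits $0$; let $c$ be its least positive
element. All proper divisors of $c$ lie in $\cE$. By Lemma~\ref{lem:interior}c,
$\cF_\cB$ meets every non-zero class modulo $c$, and it also contains $c$. So
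some block $w$ of $\eta$ has a $1$ in every class modulo $c$.

On the other hand, $c\notin O$ implies $O\cap c\Zh=\emptyset$. Thus $V\cap c\Zh$
is closed and nowhere dense. For any $L$, its translates by $0,-c,\dots,-Lc$
therefore all miss some $t\in c\Z$. Then $\eta$ vanishes at
$t,t+c,\dots,t+Lc$, and $w$ does not occur inside $[t,t+Lc]$. As $L$ is
arbitrary, $X_\eta$ is not minimal.

\medskip\noindent
\emph{(B2) $\Rightarrow$ (B9).} We already know that (B6) and (B8) hold. Let
$b\in\cB$. Its proper divisors lie in $\cF_\cB=\cE$, so by
Lemma~\ref{lem:interior}c the support of $\eta$ misses only the zero class
modulo $b$. The support of any $y\in X_\eta$ misses at least one class, this
being a closed invariant condition. It misses only one, because every block of
$\eta$ occurs in $y$. Call that class $-\theta(y)_b$. It depends locally
constantly on $y$, and $\theta(\sigma^n\eta)=\Delta(n)$. So
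$\theta:X_\eta\to H$ is a factor map.

If $\theta(y)=0$ and $y=\lim\sigma^{n_i}\eta$, then $\Delta(n_i)\to0$, and (B6)
gives $y=\lim\varphi(\Delta(n_i))=\eta$. Thus $\theta$ has a one-point fibre.
For a minimal system this means that it is almost one-to-one.
\qed

\subsection{Proof of Theorem~\ref{thm:C}}

The open set $O$ is empty exactly when $\cE=O\cap\Z$ is empty, and
$\cF_\cA=\emptyset$ exactly when $1\in\cA$. So (C1)--(C3) are equivalent. Under
(C3), one can repeatedly choose an element of $\cB$ coprime to all earlier
choices, which gives (C4). A number greater than $1$ divides at most one member
of a pairwise coprime set, so (C4) implies (C5). Taking $\cC=\cA_S$ in (C5)
gives (C3).

Assume (C4). By the Chinese Remainder Theorem, for each $L$ the block $0^L$
occurs in $\eta$ along an arithmetic progression. It therefore occurs with
bounded gaps in all points of $X_\eta$. Given $y,y'\in X_\eta$, any sufficiently
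long interval on which $y$ vanishes contains an occurrence of $0^L$ in $y'$.
This proves (C7).

Assume (C7) and take $y\in M$. Proximality of $y$ and $\sigma y$ produces a
fixed point in $M$. It is not the sequence of ones, since $\eta$ vanishes on
$b\Z$ for $b\in\cB$. This proves (C6).

Finally, if $\cE\ne\emptyset$, then $\eta$ equals $1$ along an arithmetic
progression, and $\zero\notin X_\eta$. Hence (C6) implies (C2).
\qed

\section{Periods of the interior and equicontinuous factors}\label{sec:D}

\subsection{The group $K$}

\begin{proposition}\label{prop:K}
We have $c_k\mid c_{k+1}$ for all $k$, and
$\pi^{-1}K=\bigcap_kc_k\Zh=\bigcap_kd_k\Zh$.
\end{proposition}

\begin{proof}
The sets $V_k:=V_{\cA_{S_k}}$ increase to $O$, and the period group of $V_k$ is
$c_k\Zh$. By \eqref{eq:class}, $V_k$ is the union of the classes modulo $s_k$
contained in $V$. Since $V_k\subseteq V_{k+1}\subseteq O\subseteq V$, this
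description stays true with $V_{k+1}$ or $O$ in place of $V$. So every period of
$V_{k+1}$, and every period of $O$, is a period of $V_k$. Conversely, a common
period of all $V_k$ is a period of $O$. This gives $c_k\mid c_{k+1}$ and the
first equality. The second holds because $c_k\mid s_k$, and hence
$c_k\mid d_k\mid c_l$ for large $l$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

By Proposition~\ref{prop:K}, $K$ is closed and
$H/K\cong\Zh/\bigcap_kd_k\Zh\cong\varprojlim\Z/d_k\Z$. Moreover, $K=\{0\}$ means
that $\bigcap_kc_k\Zh\subseteq b\Zh$ for all $b\in\cB$. By compactness, this
says that each $b$ divides some $c_k$. Equivalently, $d_k=s_k$ for all $k$.

It remains to identify the factor. Let $\Gamma\subseteq H\times X_\eta$ be the
closure of $\{(\Delta(n),\sigma^n\eta):n\in\Z\}$. It is invariant and projects
onto both coordinates. As $\inn W$ is open and $W$ is closed,
\begin{equation}\label{eq:sandwich}
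\ind_{\inn W}(h+\Delta(n))\le y(n)\le\ind_W(h+\Delta(n))
\qquad\text{for }(h,y)\in\Gamma,\ n\in\Z .
\end{equation}
Let $(h,y),(h',y)\in\Gamma$. By \eqref{eq:sandwich}, translation by $h'-h$ maps
a dense subset of $\inn W$ into $W$. It therefore maps $\inn W$ into $W$, and so
into $\inn W$. By symmetry, $h'-h\in K$. Thus $\theta(y):=h+K$ is well defined.
Its graph is closed, so $\theta:X_\eta\to H/K$ is a factor map.

Now let $\psi:X_\eta\to X'$ be any factor map onto an equicontinuous system. The
set $G:=\{g\in H:(g+\Delta(\Z))\cap\partial W=\emptyset\}$ is residual. By
\eqref{eq:sandwich}, the fibre of $\Gamma$ over $g\in G$ is the single point
$y_g:=(\ind_{\inn W}(g+\Delta(n)))_n$. If $(h,y),(h,y')\in\Gamma$, choose $n_i$
with $h+\Delta(n_i)\to g\in G$. Then $\sigma^{n_i}y$ and $\sigma^{n_i}y'$ both
tend to $y_g$, so equicontinuity forces $\psi(y)=\psi(y')$.

Hence $f(h):=\psi(y)$, for $(h,y)\in\Gamma$, defines a map $f:H\to X'$. It is
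continuous because its graph is closed. For $\kappa\in K$ and $g$ in the dense
set $G\cap(G-\kappa)$, we have $y_{g+\kappa}=y_g$, so $f(g+\kappa)=f(g)$. By
continuity $f$ is $K$-invariant, and therefore $\psi$ factors through $\theta$.
\qed

\end{document}
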